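\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ud{\mathrm{d}}
\def\R{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Range of the Clock Effect in Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far a change of internal clock can alter the exact quantum evolution of the volume of the flat Friedmann universe, with the Hamiltonian, the state and the affine coherent state quantization held fixed. Firstly, for every sufficiently regular state, a function $v(\tau)$ is the mean volume in some admissible clock if and only if it is positive, lower semicontinuous and $|\tau|v(\tau)\to\infty$ as $|\tau|\to\infty$. Secondly, we find all late-time laws that the volume can obey with probability tending to one. There is a single clock in which every state recollapses, so the late-time clock independence known for semiclassical trajectories does not extend to the exact theory. In time average, such a recollapse occurs for every positive quantization covariant under momentum shifts.
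\end{abstract}

\section{Introduction}
An internal clock decides which configurations of different spacetimes are simultaneous, and hence which phase space is quantized. Ma\l kiewicz showed in Refs.~\cite{PHS,MCT} how to compare the resulting theories with one quantization map, and asked how large their differences can be. Ref.~\cite{PHS} answers with two examples: the minimum of an expectation value can be made arbitrarily large, and the semiclassical potential responsible for the Friedmann bounce changes with the clock.

Later work added examples. The scale and the number of semiclassical bounces depend on the clock~\cite{DQG}, and a continuous spectrum may turn discrete~\cite{MM}. Singularity resolution depends on whether the clock reaches the singularity in finite time~\cite{GD,GM1}, and a clock that reaches infinite volume in finite time forces a recollapse~\cite{GM2}. On the other hand, Refs.~\cite{CDQ,MPV,BMP} found that semiclassical trajectories in different clocks agree far from the bounce, and proposed this regime as the source of unambiguous predictions. Arbitrary evolutions can be produced by refactorizing a Hilbert space~\cite{AI,Sto}, but there the physical meaning of the observables is not held fixed.

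In the present paper we replace the examples by necessary and sufficient conditions. We keep the Friedmann model and the comparison method of Ref.~\cite{PHS}, and make no semiclassical approximation. Theorem~\ref{T1} gives the sharp clock-independent lower bound on the mean volume. Theorem~\ref{T2}, the main result, lists all possible histories of the mean volume. Theorem~\ref{T3} lists all late-time laws that hold in probability, and Theorem~\ref{T4} extends the recollapse to other quantizations.

\section{Which clocks are admissible?}
The flat Friedmann model with a perfect fluid has the constraint surface $S=\{(q,p,t):q>0\}$, with $\omega|_S=\ud q\ud p-\ud t\ud p^2$, where $t$ is the fluid clock~\cite{FRW}. The orbits are generated by $X=\partial_t+2p\partial_q$ and labelled by the Dirac observables $z=q-2pt$ and $p$. They form the manifold
$$\Gamma=\{(z,p):p\neq0\ \text{or}\ z>0\}.$$
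An orbit with $p\ne0$ meets the singularity at $t_0=-z/2p$. We study the observable $V=f(q)$, where $f$ is any increasing diffeomorphism of $\R_+=(0,\infty)$. We call it the volume; the scale factor is covered as well.

A smooth clock $\tilde t=t+D(q,p,t)$ is \emph{admissible} if $X\tilde t>0$ and $\tilde t$ takes on each orbit the same set of values as $t$. Its canonical coordinates are $\tilde q=q+2pD$ and $\tilde p=p$. Admissibility says that the clock runs forward and preserves the ranges of the coordinates, which are the two requirements of Ref.~\cite{BMP}. All admissible clocks read $t_0$ at the singularity and take infinite time to reach infinite volume. In particular, a nontrivial relabelling $\tilde t=\tilde t(t)$ is excluded. A clock is \emph{stationary} if $D=D(q,p)$.

From now on we write $(q,p,\tau)$ for $(\tilde q,\tilde p,\tilde t)$, so that $z=q-2p\tau$, and we put $X=\partial_\tau+2p\partial_q$. In these coordinates $V$ becomes a function $F(q,p,\tau)$, its \emph{symbol}. Every symbol is smooth and positive, and increases from $0$ to $\infty$ along each orbit with $p>0$. We construct clocks from their symbols.

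\begin{lemma}\label{L1}
Let $F>0$ be smooth and suppose that
\begin{enumerate}
\item[(i)] $F(q,0,\tau)=f(q)$;
\item[(ii)] $XF=2pn$, where $n>0$ is smooth and $n(q,0,\tau)$ is independent of $\tau$;
\item[(iii)] $F$ takes all positive values on each orbit with $p\ne0$.
\end{enumerate}
Then $F$ is the symbol of $V$ in an admissible clock, which is stationary if $\partial_\tau F=0$.
\end{lemma}
\begin{proof}
Put $Q=f^{-1}(F)$ and $t=\tau+(Q-q)/2p$, which is smooth by (i). Then $Q-2pt=z$ and $Xt=n/f'(Q)>0$. The map $(q,p,\tau)\mapsto(Q,p,t)$ sends each orbit onto itself. For $p\neq0$ this is (iii), and for $p=0$ it holds because $Xt$ is constant on the orbit. The map is thus a diffeomorphism of $S$, and its inverse defines the clock $\tau$.
\end{proof}

One family of symbols serves most of our purposes. Fix a smooth, locally finite partition of unity $\beta_1,\beta_2,\dots$ on $\Gamma$, with compact supports $B_j$. For an increasing diffeomorphism $\eta$ of $\R_+$ and numbers $n_j\ge0$, set
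\begin{equation}\label{fam}
F=F_0+G,\qquad F_0=\sum_{j\geq1}F_j,\qquad
F_j=\beta_j(z,p)\,e^{-n_jp^2}\,\frac{f(r)}{\eta(r)}\,\eta(q),
\end{equation}
where $r=\sqrt{z^2+p^2}$. Here $G$ is an \emph{increment}: a smooth function $G\ge0$ that vanishes in a neighbourhood of $\{p\le0\}$, satisfies $XG\ge0$, and tends to $0$ as $q\to0$ along each orbit. We have $F_0=\gamma(z,p)\eta(q)$ with $\gamma>0$ and $\gamma(z,0)=f(z)/\eta(z)$. Lemma~\ref{L1} therefore applies, with $n=\gamma\eta'+XG/2p$.

\section{How does a quantum state move among the orbits?}
We use the affine coherent states $\langle x|q,p\rangle=q^{-1/2}e^{ipx}\phi(x/q)$ in $L^2(\R_+,\ud x)$, with $\hbar=1$. The fiducial vector $\phi$ is normalized, smooth and positive, and decreases rapidly with all derivatives at $0$ and $\infty$, like that of Ref.~\cite{FRW}. The Hamiltonian is
$$\hat H=-\partial_x^2+K/x^2,\qquad K=\nu^2-\tfrac14,\quad\nu>0,$$
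with the Friedrichs extension where a choice is needed. States are normalized, and functions on $\R_+$ are extended by zero.

Following Refs.~\cite{PHS,DQG,MM}, the same quantization map is applied in every clock. The curve $\psi_\tau=e^{-i\tau\hat H}\psi$ is then common to all clocks, and
\begin{equation}\label{mean}
\av{F}_\tau=\int F(q,p,\tau)\rho_\tau(q,p)\,\ud q\ud p,\qquad
\rho_\tau=\frac{|\langle q,p|\psi_\tau\rangle|^2}{2\pi c},\qquad c=\int\phi(y)^2\frac{\ud y}{y}.
\end{equation}
Unless stated otherwise, probabilities refer to the density $\rho_\tau\le1/2\pi c$. We write $\mu_\tau$ for the measure it induces on $\Gamma$. The densities of two states $\psi,\psi'$ differ in $L^1$ by at most $2\|\psi-\psi'\|$. Negative times are reduced to positive ones by $(p,\tau,\psi)\mapsto(-p,-\tau,\bar\psi)$.

We need some standard facts about $\hat H$, see Refs.~\cite{BDG,KT}. Hardy's inequality reads $\nu\|\Psi/x\|\le\|\hat H^{1/2}\Psi\|$. The Hankel transform $\mathcal H$, with kernel $\sqrt{kx}J_\nu(kx)$, is a unitary involution that turns $\hat H$ into $k^2$. We put $a=\mathcal H\psi$. For $\tau>0$ the explicit propagator gives
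\begin{equation}\label{prop}
\psi_\tau=e^{-i\pi(\nu+1)/2}\,U_\tau a_\tau,\qquad a_\tau=\mathcal H[e^{ix^2/4\tau}\psi],\qquad
(U_\tau a)(x)=\frac{e^{ix^2/4\tau}}{\sqrt{2\tau}}\,a\Big(\frac{x}{2\tau}\Big).
\end{equation}
Note that $a_\tau\to a$ in norm as $\tau\to\infty$.

For a window $\chi$ with the same decay as $\phi$, let $W_\chi\Psi(q,p)=\mathcal F[\chi(\cdot/q)\Psi](p)$, where $\mathcal F$ is the unitary Fourier transform. Thus $\rho_\tau=|W_\phi\psi_\tau|^2/cq$. Writing $\chi(y)=\int\hat\chi(\lambda)y^{i\lambda}\ud\lambda$ with $\hat\chi\in L^1$, we have for $\Psi\in L^1\cap L^2$
\begin{equation}\label{mel}
W_\chi\Psi(q,p)=\int\hat\chi(\lambda)\,q^{-i\lambda}\,\mathcal F[x^{i\lambda}\Psi](p)\,\ud\lambda .
\end{equation}
Minkowski's inequality and Plancherel's theorem give
\begin{equation}\label{max}
\int\sup_q|W_\chi\Psi(q,p)|^2\,\ud p\le\|\hat\chi\|_1^2\,\|\Psi\|^2,
\end{equation}
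and Fatou's lemma extends this to all of $L^2$. We draw two consequences.

\begin{lemma}\label{L2}
Let $\rho^\infty_\tau=\phi(2p\tau/q)^2|a(p)|^2/cq$. For every state, as $\tau\to\infty$,
\begin{equation}\label{asy}
\int\sup_q\,q|\rho_\tau-\rho^\infty_\tau|\,\ud p\to0,\qquad\|\rho_\tau-\rho_\tau^\infty\|_{L^1}\to0 .
\end{equation}
\end{lemma}
\begin{proof}
Direct computation gives
$$x^{i\lambda}U_\tau a=(2\tau)^{i\lambda}U_\tau[k^{i\lambda}a],\qquad
\mathcal FU_\tau=e^{i\pi/4-i\tau p^2}e^{i\partial_p^2/4\tau}.$$
Insert these into (\ref{mel}) with $a\in L^1\cap L^2$. Replacing $e^{i\partial^2/4\tau}$ by $1$ yields $\phi(2p\tau/q)a(p)$ up to a phase. The supremum over $q$ of the error has $L^2(\ud p)$ norm at most
$$\int|\hat\phi(\lambda)|\,\big\|(e^{i\partial^2/4\tau}-1)k^{i\lambda}a\big\|\,\ud\lambda\to0 .$$
By (\ref{max}) the convergence extends to all $a\in L^2$, and to $U_\tau a_\tau$ in place of $U_\tau a$. The Cauchy--Schwarz inequality gives the first limit. That limit implies $L^1$ convergence on each strip $\tau/M\le q\le M\tau$. Both densities have mass one, and the mass of $\rho_\tau^\infty$ outside the strip is independent of $\tau$ and vanishes as $M\to\infty$. The second limit follows.
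\end{proof}

Under $\rho_\tau^\infty$ the variables $p>0$ and $Y=2p\tau/q$ are independent, with the fixed densities $|a(p)|^2$ and $\phi(y)^2/cy$, and
\begin{equation}\label{drift}
q=2p\tau/Y,\qquad t_0=\tau\,(1-1/Y).
\end{equation}
So the distribution does not settle on a fixed set of orbits. It keeps moving to orbits whose big bang time is of order $\tau$, and a clock can treat these orbits differently from those occupied before. The second consequence bounds the probability left behind.

\begin{lemma}\label{L3}
Put $\varpi(\tau)=(1+|\tau|)^{-1}$ and $\mathcal N(\psi)=1+\|x\psi\|+\|\hat H^{1/2}\psi\|$. For every compact $B\subset\Gamma$ there is $C_B$ such that $\mu_\tau(B)\le C_B\,\mathcal N(\psi)\,\varpi(\tau)$ for all $\psi$ and $\tau$.
\end{lemma}
\begin{proof}
With $\chi(y)=y^{1/2}\phi(y)$ we have $\rho_\tau=|W_\chi[x^{-1/2}\psi_\tau]|^2/c$. At fixed $p$, the set $B$ confines $q$ to an interval of bounded length. Hence (\ref{max}) gives $\mu_\tau(B)\le C\|x^{-1/2}\psi_\tau\|^2\le C\|\psi_\tau/x\|$. Hardy's inequality bounds $\|\psi_\tau/x\|$ by $\|\hat H^{1/2}\psi\|/\nu$. Applied to $a_\tau$, it also gives
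$$\|\psi_\tau/x\|=\frac{\|a_\tau/k\|}{2\tau}\le\frac{\|\hat H^{1/2}a_\tau\|}{2\nu\tau}=\frac{\|x\psi\|}{2\nu\tau}.\qedhere$$
\end{proof}

\section{Quantum recollapse}
Every classical orbit with $p>0$ expands without bound in every admissible clock. The next result says what remains of this fact for the mean volume.

\begin{theorem}\label{T1}
(a) For every state and every admissible clock, $|\tau|\av F_\tau\to\infty$ as $|\tau|\to\infty$.

(b) Let $h>0$ be continuous on $\R$, with $h\to\infty$ as $|\tau|\to\infty$. There is an admissible clock, with symbol $F_0$ as in (\ref{fam}), such that for all states with $\mathcal N(\psi)<\infty$ the mean is continuous and
$$\av{F_0}_\tau\le\mathcal N(\psi)\,h(\tau)\,\varpi(\tau)\qquad\text{for all }\tau.$$
\end{theorem}
\begin{proof}
(a) Choose $0<p_1<p_2$ with $\int_{p_1}^{p_2}|a|^2>0$, and let $B=[0,1]\times[p_1,p_2]\subset\Gamma$. On $B$ we have $q/2p\tau\to1$ uniformly, so the first limit in (\ref{asy}) gives
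$$\tau\mu_\tau(B)\to\frac{\phi(1)^2}{2c}\int_{p_1}^{p_2}\frac{|a(p)|^2}{p}\,\ud p>0 .$$
On each orbit of $B$ the symbol increases to infinity. By Dini's theorem applied to $1/F$, it does so uniformly on $B$. This proves (a).

(b) Choose $\eta$ growing so slowly that $\eta(\tau^2)/h(\tau)\to0$. On $B_j$ we have $q\le\tau^2$ for large $|\tau|$. By Lemma~\ref{L3} there is $T_j$, independent of $n_j$ and $\psi$, such that
$$\av{F_j}_\tau\le C_j\,\mathcal N\,\eta(\tau^2)\,\varpi\le2^{-j}\mathcal N h\varpi\qquad\text{for }|\tau|\ge T_j.$$
For $|\tau|\le T_j$ the bound on $\rho_\tau$ gives $\av{F_j}_\tau\le C_j'\int e^{-n_jp^2}\ud p$, which is below $2^{-j}h\varpi$ once $n_j$ is large. Now sum over $j$. The terms are continuous in $\tau$ and the series converges locally uniformly.
\end{proof}

Take $h=o(|\tau|)$. By Markov's inequality, the probability that $V>\varepsilon$ tends to zero as $\tau\to\pm\infty$ for a dense set of states, and hence for all states. The same argument applies to the spectral probabilities of the self-adjoint volume operator defined by the closed positive form (\ref{mean}). \emph{In this clock every state recollapses.} In contrast to Ref.~\cite{GM2}, no boundary condition at large volume is involved.

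\section{Mean histories}
We call a state \emph{regular} if $\|x\psi\|<\infty$ and $\|e^{\epsilon\hat H}\psi\|<\infty$ for some $\epsilon>0$. Regular states are dense and include the Gaussian packets $x^{\nu+1/2}e^{-\alpha x^2}$, $\mathrm{Re}\,\alpha>0$.

\begin{theorem}\label{T2}
Let $\psi$ be regular. A function $v:\R\to[0,\infty]$ equals the mean volume $\av F_\tau$, for all $\tau$, in some admissible clock if and only if
\begin{equation}\label{iff}
v>0,\qquad v\text{ is lower semicontinuous},\qquad\lim_{|\tau|\to\infty}|\tau|\,v(\tau)=\infty .
\end{equation}
\end{theorem}

The conditions are necessary by the positivity of $F$, Fatou's lemma and Theorem~\ref{T1}(a). For sufficiency we start from a history below $v$ and fill the gap with increments. These are placed on orbits of high momentum, which carry probability mainly just after their big bang.

\paragraph{The state near the singularity.}
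Put $\ell=\nu+\frac12$ and $j(y)=y^{-\nu}J_\nu(y)=\sum_nj_ny^{2n}$. All $j_n$ are nonzero. By Poisson's integral, $|j(y)|\le Ce^{|\mathrm{Im}\,y|}$ and every derivative of $j$ is bounded on $\R$. Hence
$$\psi_\tau(x)=x^\ell u(\tau,x),\qquad u(\tau,x)=\int_0^\infty k^\ell j(kx)e^{-i\tau k^2}a(k)\,\ud k,$$
where $u$ is real analytic on $\R^2$ and all its derivatives are bounded. The function $b(\tau)=u(\tau,0)$ is the Fourier transform of a nonzero integrable function of $k^2$. Its zeros are therefore isolated and of finite order. Moreover,
$$u(\tau,x)=\sum_n\frac{j_n}{j_0}\,x^{2n}(i\partial_\tau)^nb(\tau).$$
Suppose that $b$ vanishes to order exactly $m\ge0$ at $\tau_*$. Then only monomials $(\tau-\tau_*)^ix^{2n}$ with $i+n\ge m$ occur in the Taylor series of $u$. Consequently $u(\tau_*,x)=b_*x^{2m}+O(x^{2m+2})$ with $b_*\ne0$, and on $\R^2$
$$|\partial_x^nu|\le C_n\big(|\tau-\tau_*|^{1/2}+|x|\big)^{\max(2m-n,0)}.$$
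With $\sigma=pq$, the density reads
\begin{equation}\label{I}
\rho_\tau=\frac{q^{2\ell+1}}{2\pi c}|I|^2,\qquad I=\int\phi(y)\,y^\ell\,u(\tau,qy)\,e^{-i\sigma y}\,\ud y .
\end{equation}
For $q\le1$ we have $|\partial_y^n[u(\tau,qy)]|\le C_n(|\tau-\tau_*|+q^2)^m(1+y)^{2m}$. Integration by parts gives, for every $N$,
\begin{equation}\label{near}
|I|\le C_N\,(|\tau-\tau_*|+q^2)^m(1+\sigma)^{-N}\qquad(q\le1,\ p>0).
\end{equation}

For $q\ge1$ we use instead, uniformly in $\tau$,
\begin{equation}\label{far}
\int p^{2N}\sup_{q\ge1}\,q\rho_\tau(q,p)\,\ud p\le C_N .
\end{equation}
To prove it, integrate by parts and split the integral at $x=1$. With $\chi_n=\phi^{(N-n)}$,
$$(ip)^NW_\phi\psi_\tau=\sum_{n=0}^N\binom Nn\Big(q^{n-N}W_{\chi_n}[1_{x\ge1}\psi_\tau^{(n)}]+q^{-N}W_{y^{-n}\chi_n}[1_{x<1}x^n\psi_\tau^{(n)}]\Big).$$
The functions $x^n\psi^{(n)}_\tau$ are uniformly bounded on $(0,1)$. The potential has bounded derivatives on $x\ge\frac12$, so interior elliptic estimates give $\|\psi_\tau^{(n)}\|_{L^2(1,\infty)}\le C\sum_{i\le n}\|\hat H^i\psi\|$. Now (\ref{max}) yields (\ref{far}).

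\paragraph{Increments localized in time.}
Let $\mathcal J$ consist of the singletons $\{\tau_*\}$ with $b(\tau_*)=0$, and of the compact intervals with rational endpoints on which $b$ has no zero. This countable family covers $\R$.

\begin{lemma}\label{L4}
For each $J\in\mathcal J$ there is $\kappa_J>0$ with the following property. Let $d$ be continuous, with $d\ge\delta\varpi$ for some $\delta>0$. For all sufficiently large $P$ there is an increment $G$, supported in $P\le p\le P+1$, whose mean is continuous and satisfies
$$\av G\le d/2\ \text{ on }\R,\qquad\av G\ge\kappa_J\,d\ \text{ on }J.$$
\end{lemma}
\begin{proof}
Fix $g\in C_c^\infty(0,1)$ with $g\geq0$ and $\int g=1$, and put $\theta(\sigma)=\sigma/(1+\sigma)$. For $w\in C_c^\infty(\R)$ with $w\ge0$, and $P\geq1$, define
$$G=2\pi c\,p^{2\ell+2}g(p-P)\,\theta(pq)\,w_p(t_0).$$
If $J$ is an interval, we take $w_p=w$ and $m=0$. If $J=\{\tau_*\}$ is a zero of order $m$, we take $w_p(t_0)=p^{4m}w(p^2(t_0-\tau_*))$. Since $t_0=\tau-q/2p$ is constant on orbits, $G$ is an increment. It is bounded and carried by a compact set of orbits, so its mean is continuous.

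On the support of $G$ we have $|t_0|\le L$, with $L$ independent of $P$. The integral of $\ud q/q$ over $\{q\ge1,\ |\tau-q/2p|\le L\}$ is at most $C_L\,p\,\varpi(\tau)$. By (\ref{far}) with $N$ large, the region $q\ge1$ contributes to $\av G_\tau$ at most
\begin{equation}\label{tail}
C\,P^{2\ell+3+4m-2N}\,\varpi(\tau)\le C\,\varpi(\tau)/P .
\end{equation}
By (\ref{I}), the region $q\le1$ contributes
$$A_P(\tau)=\int\ud p\,g(p-P)\int_0^p\ud\sigma\,\theta(\sigma)\,\sigma^{2\ell+1}\,w_p\Big(\tau-\frac{\sigma}{2p^2}\Big)\,|I|^2 .$$
Let $\Phi_m(\sigma)=\int\phi(y)y^{\ell+2m}e^{-i\sigma y}\ud y$, and note that $\Phi_m(0)>0$.

Suppose $J$ is an interval. We have $|I-b(\tau)\Phi_0(\sigma)|\le C\sigma/p$, and (\ref{near}) holds with $m=0$ for all $\tau$. Hence, uniformly in $\tau$,
$$A_P\to\kappa_0\,w|b|^2,\qquad\kappa_0=\int_0^\infty\theta\,\sigma^{2\ell+1}|\Phi_0|^2\,\ud\sigma>0,$$
and all $A_P$ are supported in one bounded interval. Since $b\neq0$ on $J$, we can choose $w$ with $\kappa_0w|b|^2\le d/3$ on $\R$ and $\kappa_0w|b|^2\ge d/4$ on $J$. Together with (\ref{tail}), this proves the claim with $\kappa_J=1/5$.

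Suppose $J=\{\tau_*\}$. Fix $w$ supported in $[-1,1]$ with $w(0)>0$. The integrand of $A_P$ vanishes unless $p^2|\tau-\tau_*|\le1+\sigma/2$. There (\ref{near}) gives $p^{4m}|I|^2\le C_N(1+\sigma)^{4m-2N}$. Thus $A_P\le C_1$ uniformly in $P$ and $\tau$, and $A_P(\tau)=0$ for $|\tau-\tau_*|>2/P$. At $\tau=\tau_*$ we have $p^{2m}I\to b_*\sigma^{2m}\Phi_m(\sigma)$, so by dominated convergence
$$A_P(\tau_*)\to C_2=|b_*|^2\int_0^\infty\theta\,\sigma^{2\ell+1+4m}\,w(-\sigma/2)\,|\Phi_m|^2\,\ud\sigma>0 .$$
Multiply $G$ by $d(\tau_*)/3C_1$. The continuity of $d$ and (\ref{tail}) give the claim with $\kappa_J=C_2/4C_1$.
\end{proof}

\paragraph{Filling the gap.}
Let $v$ satisfy (\ref{iff}). It is bounded away from zero on compact sets, so there is a continuous $h>0$ with $h\to\infty$ and $2\mathcal N(\psi)h\varpi\le v$. Take $F_0$ from Theorem~\ref{T1}(b). The remainder $R=v-\av{F_0}$ is lower semicontinuous, and $R\ge\delta\varpi$ for some $\delta>0$. By Baire's theorem it is the pointwise limit of finite continuous functions $\delta\varpi\le R_1\le R_2\le\cdots$.

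We exhaust $R$ by an iteration like those used for peak functions in uniform algebras. List $\mathcal J$ as $J_1,J_2,\dots$, with each member repeated infinitely often. Put $s_0=0$. At step $n$, apply Lemma~\ref{L4} to $J_n$ and $d_n=R_n-s_{n-1}$, with $P\ge n$. Call the increment $G_n$ and set $s_n=s_{n-1}+\av{G_n}$. Since $d_{n+1}\ge R_n-s_n\ge d_n/2$, the induction continues, and $s=\lim s_n\le R$.

Suppose $s(\tau)<R(\tau)$ at some $\tau$. Then $s(\tau)$ is finite and $d_n(\tau)$ is bounded below by a positive number. Choose $J\in\mathcal J$ containing $\tau$. Infinitely many steps add at least $\kappa_Jd_n(\tau)$, so $s(\tau)=\infty$, a contradiction. Hence $s=R$.

The sum $G=\sum G_n$ has finitely many nonzero terms on each bounded range of $p$, so it is an increment. The symbol $F_0+G$ defines an admissible clock, and $\av{F_0+G}=v$ by monotone convergence. This proves Theorem~\ref{T2}.\hfill$\square$

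\medskip
The set (\ref{iff}) depends neither on the state, nor on $K$, nor on $\phi$. Unless the clock is specified, the complete history of the mean volume says nothing about any of them.

\section{Late-time laws}
The clock of Theorem~\ref{T2} is adapted to the state, and it adjusts the mean by using improbable orbits. We now turn to statements free of both features. Let $v>0$ be continuous on $[1,\infty)$. We say that a state \emph{follows} $v$ if $V/v(\tau)\to1$ in probability as $\tau\to\infty$.

\begin{theorem}\label{T3}
(a) If some state follows $v$ in some admissible clock, then
\begin{equation}\label{slow}
\liminf_{\tau\to\infty}\ \inf_{1\le\lambda\le2}\frac{v(\lambda\tau)}{v(\tau)}\ge1 .
\end{equation}
Conversely, if (\ref{slow}) holds, there is one admissible clock in which all states follow $v$.

(b) Both statements hold for stationary clocks if (\ref{slow}) is replaced by the following condition: $v/\tilde v\to1$ for some nondecreasing unbounded $\tilde v$ with $\tilde v(2\tau)/\tilde v(\tau)\to1$.
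\end{theorem}
These are the classical conditions of slow decrease (for $\ln v$) and slow variation, see Ref.~\cite{BGT}.

\begin{proof}
By Lemma~\ref{L2} we may compute probabilities with $\rho_\tau^\infty$ and use (\ref{drift}).

(a) In the orbit coordinates $(t_0,p)$ the density is $|a(p)|^2\tau^{-1}\varrho(t_0/\tau)$. Here $\varrho$ is the density of $1-1/Y$, which is continuous and positive on $(-\infty,1)$. For $1\le\lambda\le2$, the minimum of the densities at times $\tau$ and $\lambda\tau$ has mass at least $\frac12\min_{[-1,0]}\varrho>0$. So, given $\varepsilon>0$ and $\tau$ large, some expanding orbit has $|F/v-1|<\varepsilon$ at both times. Since $F$ increases along it, $v(\lambda\tau)/v(\tau)\ge(1-\varepsilon)/(1+\varepsilon)$.

Conversely, (\ref{slow}) says that
$$\Delta(\tau)=\sup\{\ln v(\tau_1)-\ln v(\tau_2):\tau\le\tau_1\le\tau_2\le2\tau_1\}$$
decreases to zero. Choose a smooth even function $E$, nondecreasing on $\R_+$, with $\tau E'(\tau)\to0$ and $E(2\tau)-E(\tau)\ge\Delta(\tau)$ for $\tau\ge1$. Then $\Lambda=\ln v+E$ obeys $\Lambda(2\tau)\ge\Lambda(\tau)$. For $\tau\ge2$, doubling any $\tau_1\in[1,\tau]$ until it lies in $(\tau/2,\tau]$ gives $\Lambda(\tau_1)\le\Lambda(\tau)+\Delta(\tau/2)$. Hence $\Lambda$ differs from its running maximum by $o(1)$. Smoothing that maximum, we get a smooth nondecreasing $A$ on $\R$ with $\ln v=A-E+o(1)$.

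Let $\zeta\ge0$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Then
$$G=\zeta\big(p(1+z^2)\big)\,\frac{q}{1+q}\,e^{A(\tau)-E(t_0)}$$
is an increment. For fixed $p>0$ and $Y\ne1$, eq.~(\ref{drift}) gives $q\to\infty$, $|z|\to\infty$ and $E(t_0)-E(\tau)\to0$. Thus $G/v\to1$ in probability for every state. Since $E=o(\ln\tau)$, we have $v\ge\tau^{-1/2}$ for large $\tau$. Take $F_0$ from Theorem~\ref{T1}(b) with $h=(1+|\tau|)^{1/4}$. Then $F_0/v\to0$ in probability for a dense set of states, and so for all. The symbol $F_0+G$ has the required property.

(b) In a stationary clock $V=F(2p\tau/Y,p)$, which increases to infinity with $\tau$ at fixed $(p,Y)$. Its lowest median $\tilde v(\tau)$ is therefore nondecreasing and unbounded, and $v/\tilde v\to1$ if the state follows $v$. The minimum of $\rho_\tau^\infty$ and $\rho^\infty_{2\tau}$ in the $(q,p)$ plane has a positive mass independent of $\tau$. So for large $\tau$ a single value $F(q,p)$ is close in ratio to both $v(\tau)$ and $v(2\tau)$, and $v(2\tau)/v(\tau)\to1$.

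Conversely, we may take $\tilde v$ smooth, positive and nondecreasing on $\R_+$. The function
\begin{equation}\label{stat}
F=\big(1-e^{-p^2f(q)}\big)\big(p^{-2}+\tilde v(q)\big)
\end{equation}
extends smoothly to $p=0$ and satisfies Lemma~\ref{L1} with $n=\partial_qF>0$. Monotonicity and the doubling condition give $\tilde v(\lambda\tau)/\tilde v(\tau)\to1$ for every $\lambda>0$. Hence $F(2p\tau/Y,p)/v(\tau)\to1$ at fixed $(p,Y)$.
\end{proof}

By (a), all states can be made to approach one prescribed volume, to shrink as $1/\ln\tau$, or to bounce forever as $2+\sin\sqrt{\ln\tau}$.

In stationary clocks, the proof of (b) shows that $V\to\infty$ in probability, while the density of $p$ tends to $|a(p)|^2$. This is an exact counterpart of the asymptotic agreement of phase space portraits in Refs.~\cite{CDQ,MPV,BMP}, whose examples use stationary clocks.

Even there the agreement fails once the fluid variable $t$ is observed. Take $f(q)=q$, so that $V/2pt\to1$ on every expanding classical orbit. In any clock $t=t_0+F/2p$, and (\ref{drift}) gives
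$$\frac{V}{2pt}=\frac1{1+(Y-1)\,q/F}.$$
In the fluid clock this equals $1/Y$. In the stationary clock (\ref{stat}) with $\tilde v=q^\alpha$, it tends in probability to $1$ if $\alpha>1$, and to $0$ if $0<\alpha<1$, for every state. This late-time prediction makes no reference to the reading of the new clock, yet depends on its choice.

\section{Other quantizations}
One may suspect that the drift among orbits is peculiar to affine coherent states. Consider therefore any integral quantization $F\mapsto\int F\,e^{ipx}M_qe^{-ipx}\,\ud q\ud p$ that sends $1$ to the identity, with $M_q$ positive and of trace class. Diagonalizing $M_q$ puts its density in the form
\begin{equation}\label{gen}
\rho_\tau(q,p)=\big\|\mathcal F[\xi(q,\cdot)\psi_\tau](p)\big\|^2,\qquad\int\|\xi(q,x)\|^2\,\ud q=1\ \text{ for almost all }x,
\end{equation}
where $\xi$ is measurable and takes values in the square-summable sequences. We allow any unitary evolution that is asymptotically free: for each $\psi$ there is $a\in L^2(\R_+)$ with $\psi_\tau-U_\tau a\to0$ up to a phase. By (\ref{prop}), this includes the evolution generated by $\hat H$.

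\begin{theorem}\label{T4}
For every such quantization and evolution there is an admissible clock in which $T^{-1}\int_0^T\av F_\tau\,\ud\tau\to0$ for a dense set of states. In this clock, for all states and all $\varepsilon>0$,
$$\lim_{T\to\infty}\frac1T\int_0^T\mathrm{Prob}_\tau(V>\varepsilon)\,\ud\tau=0 .$$
\end{theorem}
\begin{proof}
We first show that for every state and every $L$,
\begin{equation}\label{esc}
\frac1T\int_0^T\mu_\tau(|z|\le L)\,\ud\tau\to0 .
\end{equation}
Majorize the indicator of $[-L,L]$ by a function $\int\Theta(s)e^{isz}\ud s$ with $\Theta\in C_c^\infty(\R)$. It suffices to prove, for each $w\in C_c^\infty(\R_+)$, that
$$Z_T=\int\frac{\ud\tau}T\,w(\tau/T)\int\ud s\,\Theta(s)\,\av{e^{isz}}_\tau\to0.$$
Since $|\av{e^{isz}}|\le1$, approximation in $L^1$ lets us assume that $\Theta$ vanishes near $s=0$. Approximation in norm lets us replace $\psi_\tau$ by $U_\tau a$ with $a\in C_c^\infty(\R_+)$. Plancherel's theorem gives, with $x'=x-2s\tau$,
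$$\av{e^{isz}}_\tau=\int\frac{\ud q\,\ud x}{2\tau}\;\bar a\Big(\frac x{2\tau}\Big)a\Big(\frac{x'}{2\tau}\Big)\,e^{is[q-(x+x')/2]}\,\big(\xi(q,x),\xi(q,x')\big).$$
Changing the variable $\tau$ to $x'$, we obtain
$$Z_T=\frac1{T^2}\int\ud q\,\ud x\,\ud x'\,\big(\xi(q,x),\xi(q,x')\big)\int\ud s\;\Omega\Big(\frac xT,\frac{x'}T,s\Big)e^{is[q-(x+x')/2]},$$
$$\Omega(y,y',s)=\frac{\Theta(s)\,w(\vartheta)}{4|s|\vartheta}\,\bar a\Big(\frac{y}{2\vartheta}\Big)a\Big(\frac{y'}{2\vartheta}\Big),\qquad\vartheta=\frac{y-y'}{2s}.$$
The function $\Omega$ is smooth, compactly supported and independent of $T$. The inner integral therefore vanishes unless $0<x,x'\le CT$, and is bounded by $C(1+|q-(x+x')/2|)^{-2}$. Bound the scalar product by $\frac12(\|\xi(q,x)\|^2+\|\xi(q,x')\|^2)$. In the first term integrate over $x'$, then over $q$ using (\ref{gen}), and then over $x$. The second term is symmetric. This gives $|Z_T|\le C/T$ and proves (\ref{esc}).

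Now take a dense sequence of states $\psi^{(i)}$. Let $e_{ij}(T)$ and $N_{ij}(T)$ be the averages over $[0,T]$ of $\mu_\tau(B_j)$ and $\av{F_j}_\tau$ in the $i$-th state. The countably many functions $e_{ij}$ tend to zero by (\ref{esc}). A diagonal choice gives $\eta$ with $\eta(T^2)e_{ij}(T)\to0$ for all $i,j$. For large $T$ we have $N_{ij}\le C_j\eta(T^2)e_{ij}$, so $N_{ij}(T)\to0$ uniformly in $n_j$. On bounded ranges of $T\ge1$, dominated convergence makes $N_{ij}$ uniformly small as $n_j\to\infty$. We can thus choose $n_j$ with $N_{ij}(T)\le2^{-j}$ for all $T\ge1$ and $i\le j$. Then $\sum_jN_{ij}(T)\to0$ for every $i$, which is the first claim, with $F=F_0$. Markov's inequality and density give the second.
\end{proof}

\section{Conclusions}
For the mean volume of the affinely quantized Friedmann universe in a regular state, the question of Ref.~\cite{PHS} has a complete answer: the three conditions (\ref{iff}) are the only properties shared by all admissible clocks. At late times the clock can impose any law allowed by (\ref{slow}) on all states at once. The cause is the drift of the quantum distribution through the space of classical orbits, which a single semiclassical trajectory does not show. Stationary clocks always predict unbounded expansion, although they still disagree on the relation between the volume and the fluid. We have not classified the mean histories attainable with stationary clocks alone, and our arguments do not cover non-positive quantization maps such as Weyl's.

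\end{document}
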